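# Lifting Galois sections to the cuspidally central quotient: a proof with two cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borne, Emsalem and Stix proved that every Galois section of a smooth projective curve $X/\mathbb Q$ of positive genus lifts to the cuspidally central fundamental group of $X\setminus D$, when $D$ is a union of torsion sub-packets. We give a short proof from textbook facts. The lifting obstruction is controlled by two 1-cocycles: the Kummer cocycle of a unit, and the central coordinate of a homomorphism to a Heisenberg group. No earlier theorem about Galois sections is used.

## 1. Introduction

Let $G=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Let $X/\mathbb Q$ be a smooth, projective, geometrically connected curve of genus $g\ge1$, with Jacobian $J$. Let $D\subset X$ be a nonzero reduced effective divisor, and put $U=X\setminus D$ and $S=D(\overline{\mathbb Q})$.

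Write $\Delta_U$ and $\Delta_X$ for the geometric étale fundamental groups, and $R$ for the kernel of $\pi_1(U)\to\pi_1(X)$. Mochizuki's *cuspidally central quotient* [Mo] is
$$\pi_1^{cc}(U)=\pi_1(U)\big/\,\overline{[\Delta_U,R]}.$$

A reduced effective divisor on $X$ is a *torsion sub-packet* if the difference of any two of its geometric points is torsion in $J$.

**Theorem** (Borne–Emsalem–Stix [BES]). *If $D$ is a union of torsion sub-packets, then every section $s\colon G\to\pi_1(X)$ lifts to a section $G\to\pi_1^{cc}(U)$.*

The theorem is also stated in [BES] with the fundamental group of a torus torsor $F_D\to X$ in place of $\pi_1^{cc}(U)$. We deduce that form in §6.

### Previous results

The proof in [BES], which improves on the earlier result [BE], has three parts.

1. It identifies $\pi_1^{cc}(U)$ with $\pi_1(F_D)$, and the lifting obstruction with a pulled-back Chern class. This uses [Mo], étale homotopy theory and a comparison of spectral sequences.
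2. It reduces the vanishing of that class to $\operatorname{Br}(X'/\mathbb Q)=0$ for all étale neighbourhoods $X'$ of $s$, by extracting roots of line bundles in the tower of neighbourhoods.
3. It quotes this last vanishing from Stix [St]. Stix's proof uses the period–index theorems of Roquette and Lichtenbaum, the real section conjecture, and Brauer reciprocity.

Parts 2 and 3 can be shortened by quoting local theorems instead. Over a $p$-adic field, and for $\ell\ne p$, a section annihilates the $\ell$-adic Chern classes of line bundles; see Saïdi [Sa, Proposition 4.3.1] and the closely related results of Esnault and Wittenberg [EW, §3]. This route still needs the Chern class description of the obstruction, as well as the proof of the local theorem. In [EW] that proof constructs the cycle class of a section and follows it through the tower of neighbourhoods.

A proof of the $p$-adic section conjecture was announced in 2026 [OAI]. Combined with [Sa, Proposition 1.8.1 and Theorem A], it gives lifts for every $D$ over every number field when $g\ge2$. That argument is far deeper and does not cover genus one.

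### What is new

The statement is that of [BES]; the proof is new. Its main step is Lemma 4, which shows by a direct group-theoretic argument that the $\ell$-part of the obstruction vanishes wherever $H^1(-,V_\ell J)$ vanishes. This lemma replaces both the Chern class description and the local theorems on sections.

The proof therefore needs no Chern or cycle classes, étale homotopy, neighbourhoods of sections, period–index theory, Tate or Lichtenbaum duality, or real section conjecture. Its inputs are listed in §2.

Several ideas are borrowed. Killing an $\ell$-primary class away from $\ell$ and finishing by reciprocity is Stix's idea [St]. Torsion-freeness of $H^2$ is exploited in [BES]. The well-known vanishing in Lemma 5 is also an ingredient of [EW]. A Heisenberg quotient is combined with reciprocity, for a different purpose, in Kim's work on integral points [Ki].

## 2. Standard facts

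All homomorphisms and cochains are continuous. We write $G_k$ for the absolute Galois group of a field $k$. We fix an embedding $\overline{\mathbb Q}\subset\mathbb C$ and a geometric base point in $U$; the choice does not affect the theorem.

**(F1) The fundamental group** [SGA1, XIII, §2]. There is a profinite presentation
$$\Delta_U=\Big\langle \alpha_1,\beta_1,\dots,\alpha_g,\beta_g,\ \gamma_x\ (x\in S)\ \Big|\ \prod_i[\alpha_i,\beta_i]\prod_x\gamma_x=1\Big\rangle$$
by the usual loops on $U(\mathbb C)$. The element $\gamma_x$ generates an inertia group above $x$, and $R$ is the closed normal subgroup generated by the $\gamma_x$.

The inertia groups above $x$ are conjugate in $\Delta_U$. Each is canonically a quotient of $\hat{\mathbb Z}(1)$, which acts on the roots of a local parameter. Conjugation by an element of $\pi_1(U)$ above $\sigma\in G$ carries an inertia group above $x$ to one above $\sigma x$, compatibly with the action of $\sigma$ on $\hat{\mathbb Z}(1)$.

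**(F2) The Weil pairing** [Mi; Mu, §§20, 24]. For a prime $\ell$, the maximal abelian pro-$\ell$ quotient of $\Delta_X$ is the $G$-module $T=T_\ell J$. Write $\delta\mapsto\bar\delta$ for the map $\Delta_U\to T$. The Weil pairing $\langle\ ,\ \rangle\colon T\times T\to\mathbb Z_\ell(1)$ is perfect, alternating and $G$-equivariant. Over $\mathbb C$ it is the intersection pairing, so $\zeta=\langle\bar\alpha_i,\bar\beta_i\rangle$ is nonzero and independent of $i$. We put $V=T\otimes_{\mathbb Z_\ell}\mathbb Q_\ell$.

**(F3) Local fields.** Let $K/\mathbb Q_p$ be finite. The torsion subgroup of $J(K)$ is finite [Ma]. For $\ell\neq p$, the inertia subgroup of $G_K$ is an extension of $\mathbb Z_\ell(1)$ by a group of order prime to $\ell$ [NSW, §7.5].

**(F4) Torsion-freeness.** For a field $k$ of characteristic zero, Kummer theory gives
$$H^2(G_k,\mathbb Z_\ell(1))=\varprojlim_n\operatorname{Br}(k)[\ell^n].$$
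The $\varprojlim^1$ term in [NSW, 2.7.5] vanishes because the groups $H^1(G_k,\mu_{\ell^n})=k^\times/k^{\times\ell^n}$ have surjective transition maps.

The right side is a Tate module, so $H^2(G_k,\mathbb Z_\ell(1))$ is a torsion-free $\mathbb Z_\ell$-module. By corestriction, restriction to any open subgroup of $G_k$ is injective on it.

**(F5) Reciprocity.** *A class in $H^2(G,\mathbb Z_\ell(1))$ that vanishes over $\mathbb Q_p$ for all primes $p\ne\ell$ is zero.*

Indeed, it also vanishes over $\mathbb R$, by (F4) applied to the trivial subgroup of $G_{\mathbb R}$. Its components in $\operatorname{Br}(\mathbb Q)$ are therefore trivial at all places but one. They vanish by the exact sequence [NSW, 8.1.17]
$$0\to\operatorname{Br}(\mathbb Q)\to\bigoplus_v\operatorname{Br}(\mathbb Q_v)\xrightarrow{\ \sum\operatorname{inv}_v\ }\mathbb Q/\mathbb Z .$$

## 3. The obstruction

Put $\Pi=\pi_1^{cc}(U)$, and let $N\subset\Delta\subset\Pi$ be the images of $R\subset\Delta_U$. Then $\Pi/N=\pi_1(X)$ and $\Delta/N=\Delta_X$. Since $N$ is central in $\Delta$, conjugation makes it a $G$-module.

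For a prime $\ell$, let $W$ be the Heisenberg group
$$W=V\times\mathbb Q_\ell(1),\qquad (v,z)(v',z')=\big(v+v',\ z+z'+\langle v,v'\rangle\big).$$
We identify $\mathbb Q_\ell(1)$ with its centre. The commutator of $(v,z)$ and $(v',z')$ is $2\langle v,v'\rangle$. The group $G$ acts on $W$ coordinatewise, by automorphisms.

**Lemma 1.** (a) *The inertia groups give a $G$-isomorphism $\iota\colon\hat{\mathbb Z}(1)^S\to N$, where $G$ acts on both $S$ and $\hat{\mathbb Z}(1)$.*

(b) *Fix $\ell$ and $x\in S$, and let $\lambda_x\colon N\to\mathbb Z_\ell(1)$ be the $\ell$-part of the $x$-coordinate. There is a homomorphism $\rho_x\colon\Delta\to W$ with first coordinate $\delta\mapsto\bar\delta$ such that $\rho_x|_N=r\lambda_x$ for some $r\in\mathbb Q_\ell^\times$.*

*Proof.* Since $N$ is central in $\Delta$, (F1) shows that $\iota$ is well defined, equivariant and surjective. The assignment
$$\alpha_i\mapsto(\bar\alpha_i,0),\qquad \beta_i\mapsto(\bar\beta_i,0),\qquad \gamma_x\mapsto(0,-2g\zeta),\qquad \gamma_y\mapsto(0,0)\quad(y\ne x)$$
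respects the relation in (F1) and takes values in the profinite subgroup $T\times\mathbb Z_\ell(1)$ of $W$. It therefore defines a homomorphism on $\Delta_U$. This homomorphism sends $R$ into the centre, so it induces $\rho_x\colon\Delta\to W$.

As $g\ge1$, the map $\rho_x\circ\iota$ is a nonzero multiple of the $(x,\ell)$-coordinate of $\hat{\mathbb Z}(1)^S$. Varying $x$ and $\ell$ shows that $\iota$ is injective. Both assertions follow. ∎

Now assume that $D$ is a union of torsion sub-packets, and fix a section $s$. Each sub-packet is defined over $\mathbb Q$, so conjugate points of $S$ differ by torsion. We can therefore choose a number field $L$ such that:

* all points of $S$, and at least one point of $U$, are rational over $L$;
* for all $G$-conjugate $x,y\in S$, some positive multiple of $x-y$ is the divisor of a function in $L(X)$.

Choose a continuous map $\tilde s\colon G\to\Pi$ lifting $s$, and define a 2-cocycle $c\colon G^2\to N$ by
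$$\tilde s(\sigma)\tilde s(\tau)=c(\sigma,\tau)\,\tilde s(\sigma\tau).\tag{1}$$
The section $s$ lifts to $\Pi$ if and only if $[c]=0$ in $H^2(G,N)$.

By Lemma 1(a) and Shapiro's lemma, the maps $\lambda_x$ induce an isomorphism
$$H^2(G,N)\cong\prod_\ell\prod_{x}H^2(G_{\mathbb Q(x)},\mathbb Z_\ell(1)),$$
where $x$ runs through representatives of the $G$-orbits in $S$. By (F4), restriction to $G_L$ is injective on each factor.

So we fix $\ell$ from now on. **It suffices to prove that**
$$o_x:=[\lambda_x\circ c]\in H^2(G_L,\mathbb Z_\ell(1))$$
**is zero for every $x\in S$.**

For a closed subgroup $\Gamma\subset G$, let $E_\Gamma\subset\Pi$ be the preimage of $s(\Gamma)$. It is an extension of $\Gamma$ by $N$, and it acts on $\mathbb Q_\ell(1)$ through $\Gamma$.

**Lemma 2.** *Let $\lambda\colon N\to\mathbb Z_\ell(1)$ be a $\Gamma$-equivariant homomorphism. Suppose that, for some $r\in\mathbb Q_\ell^\times$, the map $r\lambda$ extends to a 1-cocycle $\kappa\colon E_\Gamma\to\mathbb Q_\ell(1)$. Then $[\lambda\circ c]=0$ in $H^2(\Gamma,\mathbb Z_\ell(1))$.*

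*Proof.* The group $E_\Gamma$ is compact. After multiplying by a power of $\ell$, we may assume that $r\in\mathbb Z_\ell$ and that $\kappa$ takes values in $\mathbb Z_\ell(1)$. Applying $\kappa$ to (1) gives
$$r\lambda(c(\sigma,\tau))=\kappa(\tilde s(\sigma))+\sigma\kappa(\tilde s(\tau))-\kappa(\tilde s(\sigma\tau))\qquad(\sigma,\tau\in\Gamma).$$
Thus $r[\lambda\circ c]=0$, and (F4) applies. ∎

## 4. The two cocycles

**Lemma 3 (the Kummer cocycle).** *If $x,y\in S$ are $G$-conjugate, then $o_x=o_y$.*

*Proof.* Take $f\in L(X)^\times$ with divisor $m(x-y)$, where $m\ge1$. It is a unit on $U_L$, so a compatible system of roots of $f$ defines a 1-cocycle
$$\kappa\colon\pi_1(U_L)\to\mathbb Z_\ell(1),\qquad \kappa(h)=\big(h(f^{1/\ell^n})/f^{1/\ell^n}\big)_n .$$
On $\Delta_U$ this is a homomorphism to an abelian group, so it kills $\overline{[\Delta_U,R]}$. Hence $\kappa$ descends to the image of $\pi_1(U_L)$ in $\Pi$, which contains $E_{G_L}$.

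On inertia above $z\in S$, the cocycle $\kappa$ is $\operatorname{ord}_z(f)$ times the projection $\hat{\mathbb Z}(1)\to\mathbb Z_\ell(1)$. Therefore $\kappa|_N=m(\lambda_x-\lambda_y)$, and Lemma 2 applies. ∎

**Lemma 4 (the Heisenberg cocycle).** *Let $\Gamma\subset G_L$ be a closed subgroup with $H^1(\Gamma,V)=0$. Then $o_x|_\Gamma=0$ for every $x\in S$.*

*Proof.* Take $\rho_x$ and $r$ from Lemma 1(b). We use the hypothesis twice.

*Step 1: make $\rho_x$ equivariant.* A point of $U(L)$ gives a homomorphism $t\colon\Gamma\to\Pi$ that lifts the inclusion $\Gamma\subset G$. So the preimage of $\Gamma$ in $\Pi$ is $\Delta\rtimes t(\Gamma)$.

Let $A$ be the set of homomorphisms $\rho\colon\Delta\to W$ that have first coordinate $\delta\mapsto\bar\delta$ and satisfy $\rho|_N=r\lambda_x$. It contains $\rho_x$. Two elements of $A$ differ by a homomorphism from $\Delta/N$ to the centre of $W$, and every such difference occurs. Thus $A$ is an affine space under
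$$\operatorname{Hom}(\Delta_X,\mathbb Q_\ell(1))=\operatorname{Hom}(V,\mathbb Q_\ell(1))\cong V,$$
where the last isomorphism of $G$-modules is given by the Weil pairing.

Both $\delta\mapsto\bar\delta$ and $\lambda_x$ are $\Gamma$-equivariant. Hence $\Gamma$ acts on $A$, compatibly with its action on $V$, by
$$({}^\sigma\!\rho)(\delta)=\sigma\big(\rho(t(\sigma)^{-1}\,\delta\,t(\sigma))\big).$$
The cocycle $\sigma\mapsto{}^\sigma\!\rho_x-\rho_x\in V$ is continuous, as one sees by evaluating it on the $\alpha_i$ and $\beta_i$. By hypothesis it is a coboundary, so $\Gamma$ fixes some $\rho\in A$. This means that
$$\varphi\colon\Delta\rtimes t(\Gamma)\to W\rtimes\Gamma,\qquad \delta\,t(\sigma)\mapsto(\rho(\delta),\sigma),$$
is a homomorphism.

*Step 2: conjugate away the $V$-coordinate.* Restrict $\varphi$ to $E_\Gamma$ and reduce modulo $\mathbb Q_\ell(1)$. The resulting homomorphism $E_\Gamma\to V\rtimes\Gamma$ kills $N$. It therefore factors through $E_\Gamma/N=\Gamma$ as $\sigma\mapsto(a(\sigma),\sigma)$, where $a\colon\Gamma\to V$ is a 1-cocycle. By hypothesis, $a(\sigma)=\sigma v-v$ for some $v\in V$.

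Conjugate $\varphi$ by $(v,0)\in W$. This replaces $a(\sigma)$ by $v+a(\sigma)-\sigma v=0$. It leaves $\varphi|_N$ unchanged, because $\varphi(N)$ lies in the centre of $W$.

We obtain a homomorphism $E_\Gamma\to\mathbb Q_\ell(1)\rtimes\Gamma$ over $\Gamma$. Its first coordinate is a 1-cocycle extending $r\lambda_x$, and Lemma 2 applies. ∎

## 5. Proof of the theorem

The following lemma is well known. We include an elementary proof.

**Lemma 5.** *If $K/\mathbb Q_p$ is finite and $p\ne\ell$, then $H^1(G_K,V)=0$.*

*Proof.* Let $I\subset G_K$ be the inertia group and $\Phi\in G_K/I$ the Frobenius. Since $J(K)$ has finite torsion, $V^{G_K}=0$. So $\Phi-1$ is bijective on the finite-dimensional space $V^I$, and hence on its dual $(V^I)^*$.

The structure of $I$ in (F3) gives $H^1(I,V)=V_I(-1)$, where $V_I$ denotes coinvariants. The Weil pairing gives $V(-1)\cong V^*$, so $V_I(-1)\cong(V^*)_I=(V^I)^*$. Both outer terms of the inflation–restriction sequence
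$$V^I/(\Phi-1)V^I\longrightarrow H^1(G_K,V)\longrightarrow H^1(I,V)^{\Phi=1}$$
therefore vanish. ∎

*Proof of the theorem.* Let $x\in S$, and let $O$ be its $G$-orbit. The map $\sum_{y\in O}\lambda_y$ is $G$-equivariant, so it defines a class
$$b=\Big[\sum_{y\in O}\lambda_y\circ c\Big]\in H^2(G,\mathbb Z_\ell(1)),\qquad\text{with}\quad b|_{G_L}=\sum_{y\in O}o_y .$$

Let $p\ne\ell$, and view $G_{\mathbb Q_p}$ as a decomposition group in $G$. Its open subgroup $\Gamma=G_{\mathbb Q_p}\cap G_L$ is the absolute Galois group of a finite extension of $\mathbb Q_p$. Lemmas 5 and 4 give $b|_\Gamma=0$, so $b$ vanishes over $\mathbb Q_p$ by (F4). Since this holds for all $p\neq\ell$, (F5) gives $b=0$.

By Lemma 3, $|O|\cdot o_x=b|_{G_L}=0$. Hence $o_x=0$ by (F4). As $x$ and $\ell$ were arbitrary, $s$ lifts to $\pi_1^{cc}(U)$. ∎

## 6. The torsor form

Let $\mathcal L$ be the restriction to $D\times X$ of the line bundle of the diagonal of $X\times X$. In [BES], $F_D\to X$ is the Weil restriction along $D\times X\to X$ of the $\mathbb G_m$-torsor of trivializations of $\mathcal L$. It is a torsor under the torus $\mathrm R_{D/\mathbb Q}\mathbb G_m$.

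**Corollary.** *Under the hypothesis of the theorem, every section $s$ lifts to $\pi_1(F_D)$.*

*Proof.* The diagonal misses $D\times U$, so $\mathcal L$ is trivial there. This gives an $X$-morphism $j\colon U\to F_D$. It suffices to show that $j_*\colon\pi_1(U)\to\pi_1(F_D)$ factors through $\pi_1^{cc}(U)$. As $j_*R$ lies in the kernel of $\pi_1(F_{D,\overline{\mathbb Q}})\to\Delta_X$, it is enough to show that this kernel is central.

The space $P=F_D(\mathbb C)$ is a principal bundle over $X(\mathbb C)$ under the connected group $B=(\mathbb C^\times)^S$. So
$$\pi_1^{\rm top}(B)\to\pi_1^{\rm top}(P)\to\pi_1^{\rm top}(X(\mathbb C))\to1$$
is exact. The action $B\times P\to P$ induces a homomorphism $\pi_1^{\rm top}(B)\times\pi_1^{\rm top}(P)\to\pi_1^{\rm top}(P)$. It restricts to the map above on the first factor and to the identity on the second. Hence the image of $\pi_1^{\rm top}(B)$ is central. Profinite completion preserves this right exact sequence and the centrality, and it yields the geometric étale fundamental groups. ∎

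**Remark.** By Lemma 1(a), $\pi_1^{cc}(X\setminus D)$ is the fibre product over $\pi_1(X)$ of the groups $\pi_1^{cc}(X\setminus\{d\})$, for the closed points $d\in D$. Lifts can thus be chosen one point at a time. So the theorem also holds for infinite unions of torsion sub-packets, with $\pi_1^{cc}$ defined as the inverse limit over finite subsets. This includes the case $D=X(\mathbb Q)$ considered in [BES].
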